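\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bper}{\beta_c^{\mathrm{per}}}

\begin{document}
\title[A uniform gap between loop and Bernoulli percolation]{A uniform gap between the critical parameters for loop and Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random loop model with crosses of intensity $u$ and double bars of intensity $1-u$, infinite loops cannot appear before the edges carrying a link percolate. M\"uhlbacher showed that on graphs of bounded degree they appear strictly later if $u>0$, and left the case $u=0$ open. We prove that for every $u\in[0,1]$ and every graph of maximal degree $\Delta$ with $p_c<1$, the two critical parameters differ by at least $10^{-4}\Delta^{-2}$. The order $\Delta^{-2}$ is optimal for every $u$; the best earlier bound was at most of order $u^2\Delta^{-4}$. For trees we remove the assumption on the degrees and prove strict inequality on every locally finite tree with $0<p_c<1$. This settles one direction of a problem of Klippel, Lees and M\"onch.
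\end{abstract}
\maketitle

\section{Introduction}
Random loop models represent quantum spin systems by closed trajectories in space-time \cite{Toth93,AN94,Ue13}. Fix a graph $G=(V,E)$, a time $\beta>0$ and $u\in[0,1]$. Every edge carries an independent Poisson process of \emph{links} of intensity one on the circle $[0,\beta)$. Each link is independently a \emph{cross}, with probability $u$, or a \emph{double bar}. A trajectory moves vertically in $V\times[0,\beta)$ and passes to the other endpoint of every link that it meets. It keeps its vertical direction at a cross and reverses it at a double bar. The resulting curves are the \emph{loops}. For $u=1$ they describe the cycles of the interchange process.

A loop only uses edges that carry a link, and these edges form a Bernoulli percolation with parameter $1-e^{-\beta}$. Hence the critical time $\beta_c(u)$ for infinite loops is at least the critical time $\bper$ for this percolation. On the complete graph with $u=1$, the corresponding thresholds agree asymptotically \cite{Schramm}. On regular trees of large degree they differ at second order \cite{Ham15,BU18}. Whether $\beta_c$ is finite is a separate question, which we do not address; see \cite{ES} for $\Z^d$ with $d\ge5$ and $u=1$.

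M\"uhlbacher \cite{Muh} proved that $\beta_c(u)>\bper$ for $u\in(0,1]$ on every graph of bounded degree with $p_c<1$. His proof uses the cancellation of two consecutive crosses, and he explains in \cite[Section 4.4]{Muh} why the method does not reach $u=0$. Betz, Klippel and Kraft \cite{BKK} made the argument quantitative and extended its main step to weighted loop models. For maximal degree $\Delta$ their gap is at most of order $u^2\Delta^{-4}$. Klippel, Lees and M\"onch \cite{KLM25} obtained strict inequality for all $u\in[0,1]$ on a class of trees that includes supercritical Galton--Watson trees of finite mean. They asked whether, on a general tree, the inequality is strict exactly when the boundary has positive and finite dimension.

We prove strict inequality for all $u\in[0,1]$ on all graphs of bounded degree with $p_c<1$. The gap is uniform in $u$ and has the optimal order $\Delta^{-2}$. We also prove the ``if'' part of the question about trees, with no regularity assumption and with a gap depending only on $p_c$.

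Section \ref{sec:setting} contains the statements. The result for bounded degree is proved in Section \ref{sec:proof} and the result for trees in Section \ref{sec:trees}. Section \ref{sec:gen} treats sequences of finite graphs and loop weights, and lists what remains open.

\section{Setting and Results}\label{sec:setting}
All graphs are simple and locally finite. We write $\pi_p$ for Bernoulli bond percolation and $C(v)$ for the open cluster of $v$. For an infinite connected graph let
\[
p_c=\inf\{p:\pi_p(|C(v)|=\infty)>0\},\qquad \bper=-\ln(1-p_c).
\]
Let $\P_{\beta,u}$ be the law of the link configuration $X$. Let $L(v)$ be the set of vertices $w$ such that $(v,0)$ and $(w,0)$ lie on the same loop, and put
\[
\beta_c(u)=\inf\{\beta:\P_{\beta,u}(|L(v)|=\infty)>0\text{ for some }v\in V\}.
\]

\begin{thm}\label{thm:main}
Let $G$ be an infinite connected graph with degrees at most $\Delta$ and $p_c<1$. For every $u\in[0,1]$,
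\begin{equation}\label{eq:main}
\beta_c(u)\ \ge\ \bper+\max\left\{\frac{u^2\,\bper}{100\,\Delta},\ \frac{\max\{1,\bper\}}{10^4\,\Delta^2}\right\}.
\end{equation}
In particular, $\beta_c(0)>\bper$.
\end{thm}

\begin{cor}\label{cor:Zd}
Let $G=\Z^d$ with $d\ge2$, let $u\in[0,1]$, and let $\bper<\beta<\bper+(200d)^{-2}$. Then the edges carrying a link almost surely have an infinite cluster, while $\P_{\beta,u}(|L(0)|\ge r)$ decays exponentially in $r$.
\end{cor}

On trees the degrees may be arbitrary.

\begin{thm}\label{thm:trees}
Let $G$ be an infinite locally finite tree with $0<p_c<1$. For every $u\in[0,1]$,
\[
\beta_c(u)\ \ge\ \bper+\frac{p_c^2(1-p_c)^2}{400}.
\]
\end{thm}

The boundary of a tree has Hausdorff dimension $-\ln p_c$ \cite{Lyons}. Thus $0<p_c<1$ is the condition proposed in \cite{KLM25}.

\begin{rem}[Optimality]
On the tree in which every vertex has $d$ children, Bj\"ornberg and Ueltschi \cite{BU18} proved that
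\[
\beta_c(u)=d^{-1}+\bigl(1-u(1-u)-\tfrac16(1-u)^2\bigr)d^{-2}+o(d^{-2}).
\]
Since $p_c=1/d$, the gap is $(\frac12u^2+\frac13(1-u)^2+o(1))d^{-2}$. So for no $u$ can the order $\Delta^{-2}$ in Theorem \ref{thm:main} be improved, nor the order $p_c^2$ as $p_c\to0$ in Theorem \ref{thm:trees}. We have not optimised the constants.
\end{rem}

\begin{rem}[The earlier bound]
By \cite[Theorem 1.2]{BKK}, loops do not percolate if $(1-e^{-\beta})(1-\delta')<p_c$, where
\[
\delta'=\Bigl(1+\frac{4(2\Delta-1)^2}{\beta u^2}\Bigr)^{-1}e^{-2(\Delta-1)\beta}.
\]
Counting paths gives $p_c\ge1/(\Delta-1)$, so that $\Delta\ge3$ and $\bper>1/\Delta$. Every such $\beta$ therefore satisfies
\[
\beta-\bper\le(e^\beta-1)\delta'\le\frac{u^2\beta^2e^{-(2\Delta-3)\beta}}{4(2\Delta-1)^2}\le\frac{u^2}{20\Delta^4}.
\]
The gap in \eqref{eq:main} is larger than this for every graph and every $u$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

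\subsection{Intuition}
As in \cite{Muh}, we look for links that count for percolation but are useless to the loops. Two consecutive crosses on an edge are one example. Another is a link enclosed between two double bars on a neighbouring edge; see Figure \ref{fig:red}. This is the familiar relation $U_eU_fU_e=U_e$ of the Temperley--Lieb and Brauer algebras, together with its variant with a cross in the middle.

In the second example the neighbouring edge remains useful. So we cannot expect the useless edges to dominate a product measure, which is the obstacle identified in \cite{Muh}. We compare only connection probabilities, by an interpolation in the manner of Aizenman and Grimmett \cite{AG91}.

Such an interpolation requires a local modification near a pivotal edge, and on a general graph there may be no room to reroute paths. We make the modification in time instead. We cut $[0,\beta)$ into short windows. Moving an occupied edge from one window to another does not change any percolation cluster, so it can be used to clear space for the desired pattern.

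\subsection{Preliminary reductions}\label{sec:prelim}
It costs little to include loop weights. For finite $G$ and $\theta>0$, let $\P_{\beta,u,\theta}$ have density proportional to $\theta^{\#\text{loops}}$ with respect to $\P_{\beta,u}$. Theorem \ref{thm:main} needs only $\theta=1$. Let $\Delta\ge2$ bound the degrees, and set
\[
\kappa=\max\{\theta,1/\theta\},\qquad h=\min\{\beta,1/\Delta\},\qquad m=\lceil 20\kappa^2\beta/h\rceil,\qquad \tau=\beta/m.
\]
Then
\begin{equation}\label{eq:tau}
\frac{h}{21\kappa^2}\le\tau\le\frac{h}{20\kappa^2},\qquad m\ge20\kappa^2,\qquad \kappa\tau\le\frac1{20\Delta}\le\frac1{40}.
\end{equation}

The \emph{windows} are the intervals $[(i-1)\tau,i\tau)$, $1\le i\le m$. Almost surely all links have distinct times, none of which is a multiple of $\tau$. Consider the disjoint union of $m$ copies of $G$, one for each window. We call its vertices \emph{sites} and its edges $(e,i)$ \emph{cells}. A set $H$ of cells is regarded as a spanning subgraph of this union, and $\overline H\subseteq E$ denotes its projection to $G$. Let $\xi$ be the set of cells $(e,i)$ such that $e$ has a link in window $i$.

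The two terms in \eqref{eq:main} come from two runs of the same argument, indexed by $k\in\{1,2\}$. Fix $k$. An \emph{island} of $H$ is a connected component with exactly $k$ cells. A cell $c$ in an island of $\xi$ is \emph{red} in the following cases.
\begin{itemize}
\item For $k=1$: the cell $c$ contains exactly two links, both crosses.
\item For $k=2$: the island $\{c,c'\}$ contains exactly three links, and either
\begin{itemize}
\item[(a)] $c$ contains two crosses and the link of $c'$ is not between them, or
\item[(b)] $c'$ contains two double bars and the link of $c$ is between them.
\end{itemize}
\end{itemize}
All other cells of $\xi$ are \emph{blue}. An island contains at most one red cell. Let $C_B(v)$ be the cluster of $v$ in the projection of the blue cells.

\begin{figure}[hbt]
\begin{tikzpicture}[xscale=1.3]
\draw (0,0)--(0,.45)--(1,.45)--(1,0);
\draw (0,3)--(0,.55)--(1,.55)--(1,1.2)--(2,1.4)--(2,2.2)--(1,2.4)--(1,3);
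\draw[red,line width=.5mm] (2,0)--(2,1.2)--(1,1.4)--(1,2.2)--(2,2.4)--(2,3);
\node at (0,-.3) {$x$};\node at (1,-.3) {$y$};\node at (2,-.3) {$z$};
\begin{scope}[xshift=4cm]
\draw (0,0)--(0,.55)--(1,.55)--(1,0);
\draw (0,3)--(0,2.45)--(1,2.45)--(1,3);
\draw[red,line width=.5mm] (2,0)--(2,1.45)--(1,1.45)--(1,.65)--(0,.65)--(0,2.35)--(1,2.35)--(1,1.55)--(2,1.55)--(2,3);
\node at (0,-.3) {$x$};\node at (1,-.3) {$y$};\node at (2,-.3) {$z$};
\end{scope}
\end{tikzpicture}
\caption{Cases (a) and (b) within one window. The cell over $\{y,z\}$ is red. The trajectory entering at $z$ also leaves at $z$.}\label{fig:red}
\end{figure}

\begin{lem}\label{lem:incl}
We have $L(v)\subseteq C_B(v)$.
\end{lem}
\begin{proof}
Cut a trajectory from $(v,0)$ to $(w,0)$ whenever its time coordinate is a multiple of $\tau$. Each piece stays in one component of $\xi$. It suffices to show that its end vertices are equal or joined by blue cells. This is clear if the component has no red cell. If $k=1$ and the cell is red, the two crosses return each piece to the vertex where it started.

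Let $k=2$, with the red cell over $\{y,z\}$ and the blue cell over $\{x,y\}$. Follow the piece entering the window from below at $z$. In case (a) it passes to $y$ at the first cross and returns at the second. In case (b) it passes to $y$ and runs once around the circuit formed by $x$, $y$ and the two double bars. It then returns to $z$ through the same link, whichever type that link has. In both cases it leaves the window at the top at $z$. The other pieces therefore have both ends in $\{x,y\}$.
\end{proof}

Let $\P^{\delta}_{\beta,u,\theta}$ be the following bond percolation on $G$. Sample $X$ from $\P_{\beta,u,\theta}$, erase each link independently with probability $\delta$, and open the edges that still carry a link. By Poisson thinning,
\begin{equation}\label{eq:thin}
\P^\delta_{\beta,u,1}=\pi_{1-e^{-\beta(1-\delta)}}.
\end{equation}
Define
\begin{equation}\label{eq:delta}
\delta_1=\frac{u^2h}{100\,\kappa^{7}},\qquad \delta_2=\frac{h^2}{10^4\,\kappa^{13}\min\{1,\beta\}}.
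\end{equation}
Both numbers are at most $1/200$.

\begin{pro}\label{pro:main}
Let $G$ be finite with degrees at most $\Delta$. Let $\beta,\theta>0$, $u\in[0,1]$ and $k\in\{1,2\}$. If $Z\subseteq V$ contains neither $v$ nor a neighbour of $v$, then
\[
\P_{\beta,u,\theta}\bigl(C_B(v)\cap Z\ne\emptyset\bigr)\le\P^{\delta_k}_{\beta,u,\theta}\bigl(C(v)\cap Z\neq\emptyset\bigr).
\]
\end{pro}

Some condition on $Z$ is needed. If $G$ is a single edge $\{v,w\}$ and $u=0$, then $w\in L(v)$ as soon as the edge has a link.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=1$, and choose $k$ so that $\delta=\delta_k$ is the larger number in \eqref{eq:delta}. The colour of a cell is determined by the links within distance two of its edge. Hence a finite blue path in $G$ is also blue in the configuration restricted to any sufficiently large ball around $v$. Apply Proposition \ref{pro:main} to these balls. Fatou's lemma and \eqref{eq:thin} give, on $G$ itself,
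\begin{equation}\label{eq:comp}
\P_{\beta,u}\bigl(C_B(v)\cap Z\ne\emptyset\bigr)\le\pi_{1-e^{-\beta(1-\delta)}}\bigl(C(v)\cap Z\ne\emptyset\bigr)
\end{equation}
for every $Z$ at distance at least two from $v$. Let $Z$ be the complement of a large ball. By Lemma \ref{lem:incl}, $L(v)$ is almost surely finite whenever $\beta(1-\delta)<\bper$.

This condition holds if $\beta<\bper$. If $\beta\ge\bper$, then $h=1/\Delta$ and
\[
\beta\delta=g(\beta):=\max\Bigl\{\frac{u^2\beta}{100\Delta},\frac{\max\{1,\beta\}}{10^4\Delta^2}\Bigr\}\ge g(\bper).
\]
So the condition holds for all $\beta<\bper+g(\bper)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Zd}]
The first assertion follows from $\beta>\bper$. The percolation on the right of \eqref{eq:comp} is subcritical, so the radius of its clusters has an exponential tail \cite{Men,AB}.

Tile $\Z^d$ by cubes of side $n\ge3$. Call a cube bad if it contains a vertex $w$ such that $C_B(w)$ reaches $\ell^\infty$-distance $n$ from $w$. By \eqref{eq:comp}, this has probability $\epsilon_n\to0$. It depends only on links within distance $2n$ of the cube. There is thus $M=M(d)$ such that any $j$ cubes include at least $j/M$ whose badness is independent. Enlarge $M$ so that at most $M^j$ connected sets of $j$ cubes contain a given cube.

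If $|C_B(0)|\ge r>(2n+1)^d$, every cube meeting $C_B(0)$ is bad. This has probability at most $(M\epsilon_n^{1/M})^{\lceil r/n^d\rceil}$. Take $n$ large and use Lemma \ref{lem:incl}.
\end{proof}

\subsection{A finite energy property}
For the rest of this section we work in the setting of Proposition \ref{pro:main}. Inserting a link changes the number of loops by at most one. As in \cite{BKK}, this is all that we use about the weight. It has the following consequence.
\begin{itemize}
\item[(W)] Condition on the links outside a set of cells. The configuration inside has a density with respect to the Poisson law. Its value at a configuration with $n$ links is between $\kappa^{-n}$ and $\kappa^n$ times its value at the empty configuration.
\end{itemize}
Let $\mu$ be the law of $\xi$. By (W) and \eqref{eq:tau}, for $c\notin H$,
\begin{equation}\label{eq:mu}
\frac\tau\kappa\le e^{\tau/\kappa}-1\le\frac{\mu(H\cup\{c\})}{\mu(H)}\le e^{\kappa\tau}-1\le b_0:=1.013\,\kappa\tau .
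\end{equation}
Put
\[
s_1=\frac{2u^2\tau}{5\kappa^3},\qquad s_2=\frac{\tau}{10\kappa^5},
\]
so that $ks_k\le0.01$. For $s\in[0,s_k]$ we \emph{prune} $\xi$ as follows. Independently for each island, with probability $ks$ remove one of its cells, chosen uniformly. Call the result $\eta_s$ and its law $\nu_s$.

\begin{lem}\label{lem:coupling}
There is a coupling in which every blue cell belongs to $\eta_{s_k}$.
\end{lem}
\begin{proof}
Condition on $\xi$ and on all links outside a given island. By (W), each cell of the island is red with probability at least
\[
\frac{\kappa^{-2}u^2\tau^2/2}{b_0}\ge s_1\quad(k=1),\qquad
\frac{\kappa^{-3}\bigl(2u^2+(1-u)^2\bigr)\tau^3/6}{b_0^2}\ge s_2\quad(k=2).
\]
For $k=2$, each time order of the three links contributes $\tau^3/6$. Two orders are allowed in (a) and one in (b), and $2u^2+(1-u)^2\ge2/3$.

Given $\xi$, reveal the colours one island at a time. For a cell $c$ of the current island, let $r_c\ge s_k$ be its probability of being red given all earlier steps. If $c$ turns out to be red, remove it with probability $s_k/r_c$. Whatever happened before, each cell of the island is removed with probability exactly $s_k$, and at most one is removed. The result has law $\nu_{s_k}$, and only red cells have been removed.
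\end{proof}

Pruning nearly preserves the bounds \eqref{eq:mu}. This will let us modify $\eta_s$ directly, without tracking the configuration from which it came.

\begin{lem}\label{lem:energy}
For $s\in[0,s_k]$, every set of cells $H$ and every cell $c\notin H$,
\[
0.987\,\frac{\tau}{\kappa}\le\frac{\nu_s(H\cup\{c\})}{\nu_s(H)}\le1.04\,\kappa\tau .
\]
\end{lem}
\begin{proof}
For a set of cells $K$, let $j(K)$ be its number of islands. Let $\mathcal D(K)$ consist of the sets $D$, disjoint from $K$, whose cells lie in distinct islands of $K\cup D$. This family is closed under taking subsets. For $D\in\mathcal D(K)$, the islands of $K$ are exactly the islands of $K\cup D$ that avoid $D$. Summing over the removed cells gives
\[
\nu_s(K)=(1-ks)^{j(K)}S(K),\qquad S(K)=\sum_{D\in\mathcal D(K)}s^{|D|}\mu(K\cup D).
\]

Let $H'=H\cup\{c\}$, and let $W$ be the set of sites of the component of $H'$ containing $c$. A set $D$ with no cell touching $W$ belongs to $\mathcal D(H)$ if and only if it belongs to $\mathcal D(H')$. For $K\in\{H,H'\}$, let $S_0(K)$ be the contribution of these sets to $S(K)$. By \eqref{eq:mu},
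\[
\tau/\kappa\le S_0(H')/S_0(H)\le b_0 .
\]

Suppose that a cell of some $D\in\mathcal D(K)$ touches a site $w\in W$. The component of $w$ in $K$ then has at most $k-1\le1$ cells, and it contains an endpoint of $c$. Given $K$, there are at most four such sites $w$, hence at most $4\Delta$ such cells. Splitting these cells off $D$ and using \eqref{eq:mu} and \eqref{eq:tau}, we obtain
\[
S_0(K)\le S(K)\le(1+sb_0)^{4\Delta}S_0(K)\le1.003\,S_0(K).
\]
Finally, $-2\le j(H')-j(H)\le1$ and $1-ks\ge0.99$. Therefore
\[
\frac{0.99}{1.003}\,\frac\tau\kappa\le\frac{\nu_s(H')}{\nu_s(H)}\le\frac{1.003}{0.99^2}\,b_0,
\]
which implies the claim.
\end{proof}

\subsection{Pivotal cells}
Let $s\in[0,s_k]$ and $q\in[0,\delta_k]$. Obtain $\omega$ from $\eta=\eta_s$ by erasing each cell independently with probability $q$, so that
\begin{equation}\label{eq:joint}
\P(\eta=H,\ \omega=O)=\nu_s(H)(1-q)^{|O|}q^{|H\setminus O|},\qquad O\subseteq H.
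\end{equation}
A cell is in one of three states: \emph{open} if it is in $\omega$, \emph{erased} if it is in $\eta\setminus\omega$, and \emph{vacant} otherwise. Put
\[
a=0.98\,\tau/\kappa,\qquad b=1.04\,\kappa\tau .
\]
Let $c$ be a cell and $Y$ an event determined by the states of the other cells. Since $q\le1/200$, Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:odds}
\begin{aligned}
\P(Y,\ c\text{ open})&\ge a\,\P(Y,\ c\text{ vacant}),\\
\P(Y,\ c\text{ not vacant})&\le b\,\P(Y,\ c\text{ vacant}).
\end{aligned}
\end{equation}

Say that a subset of $E$ \emph{connects} if it contains a path from $v$ to $Z$, and define
\[
F(s,q)=\P(\overline\omega\text{ connects}).
\]
An open cell $c$ is \emph{pivotal} if $\overline\omega$ connects and $\overline{\omega\setminus\{c\}}$ does not. Let $N$ be the number of pivotal cells, and let $N^*$ be the number of those lying in an island of $\eta$.

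\begin{lem}\label{lem:russo}
The function $F$ is a polynomial, and
\[
\partial_qF=-\frac{\E N}{1-q},\qquad \partial_sF=-\frac{\E N^*}{1-ks}.
\]
\end{lem}
\begin{proof}
The first identity is Russo's formula, applied given $\eta$. For the second, toss the erasure coins of all cells in advance, and condition on them and on $\xi$. The islands of $\xi$ are pruned independently. Differentiating the law of one island $I$ contributes
\[
\sum_{c\in I}\bigl[\P(\overline\omega\text{ connects}\mid c\text{ removed})-\P(\overline\omega\text{ connects}\mid I\text{ intact})\bigr],
\]
which equals $-(1-ks)^{-1}\sum_{c\in I}\P(c\text{ pivotal},\ I\text{ intact})$. The intact islands of $\xi$ are exactly the islands of $\eta$. Sum over $I$ and average.
\end{proof}

We need to bound $\E N^*$ from below in terms of $\E N$. For a path $Q$ of one or two edges in $G$ and an edge $f\in Q$, let
\[
A_{Q,f}=\bigl\{\overline\omega\cup Q\text{ connects},\ \ \overline\omega\cup(Q\setminus\{f\})\text{ does not connect}\bigr\}.
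\]
Let $E_Q\supseteq Q$ be the set of edges that contain a vertex of $Q$. Then $|E_Q|\le3\Delta$. The next lemma is the key step.

\begin{lem}\label{lem:clear}
For all $Q$ and $f$ as above and every window $i$,
\[
\P\bigl(A_{Q,f},\ (e,i)\text{ is vacant for all }e\in E_Q\bigr)\ge\tfrac35\,\P(A_{Q,f}).
\]
\end{lem}
\begin{proof}
Write $A=A_{Q,f}$. For $e\in E_Q\setminus Q$ and $1\le j\le m$, let $A^{e,j}$ be the event that $A$ occurs, $(e,j)$ is the only open cell over $e$, and $(\overline\omega\cup Q)\setminus\{e\}$ does not connect.

Suppose that $A$ occurs and that $(e,i)$ is not vacant, where $e\in E_Q$. Either $A$ still occurs when this cell is made vacant, or $e\notin Q$ and $A^{e,i}$ occurs. By \eqref{eq:odds}, the first alternative has probability at most $b\,\P(A)$ for each $e$. Hence
\begin{equation}\label{eq:union}
\P\bigl(A,\ (e,i)\text{ is not vacant for some }e\in E_Q\bigr)\le3\Delta b\,\P(A)+\sum_{e\in E_Q\setminus Q}\P(A^{e,i}).
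\end{equation}

Let $j\neq i$. Exchanging the states of $(e,i)$ and $(e,j)$ preserves $\overline\omega$, and maps $A^{e,i}$ bijectively onto $A^{e,j}$. If $(e,j)$ was erased, the probability \eqref{eq:joint} of the configuration is unchanged. If it was vacant, that probability is multiplied by at least $a/b$, by \eqref{eq:odds}. Since $a\le b$, averaging over $j$ gives
\[
\P(A^{e,i})\le\frac{b}{am}\sum_{j=1}^m\P(A^{e,j}).
\]

At most four of the events $A^{e,j}$ occur simultaneously. To see this, choose on $A$ a self-avoiding path from $v$ to $Z$ in $\overline\omega\cup Q$. It contains $f$, and it contains every $e$ for which some $A^{e,j}$ occurs. Apart from $f$, it has at most one edge at each endpoint of $f$, and at most two at the third vertex of $Q$ if there is one. Moreover, for each $e$ at most one $j$ is possible.

By \eqref{eq:tau}, the right side of \eqref{eq:union} is therefore at most
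\[
\Bigl(3\Delta b+\frac{4b}{am}\Bigr)\P(A)\le\Bigl(\frac{3\cdot1.04}{20}+\frac{4\cdot1.04}{20\cdot0.98}\Bigr)\P(A)\le\frac25\,\P(A).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:fraction}
We have $\E N^*\ge\lambda_k\,\E N$, where
\[
\lambda_1=\frac{0.56}{\kappa^2},\qquad\lambda_2=\frac{\tau}{2\kappa^4\min\{1,\beta\}}.
\]
\end{lem}
\begin{proof}
For $l\in\{1,2\}$, let $\Sigma_l$ be the sum of $\P(A_{Q,f})$ over all paths $Q$ of $l$ edges and all $f\in Q$. Making a pivotal cell $(f,i)$ vacant produces a configuration in $A_{\{f\},f}$. By \eqref{eq:odds},
\begin{equation}\label{eq:N}
\E N\le mb\,\Sigma_1 .
\end{equation}

On $A_{\{f\},f}$ there is a self-avoiding path from $v$ to $Z$ in $\overline\omega\cup\{f\}$ that uses $f$. By the assumption on $Z$ it has at least two edges. Hence some edge $e\in\overline\omega$ is adjacent to $f$, and $A_{\{e,f\},f}$ occurs. The event $A_{\{e,f\},f}$ does not depend on the cells over $e$. Given this event, \eqref{eq:odds} shows that $e\in\overline\omega$ has probability at most $\min\{1,mb\}$. Thus
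\begin{equation}\label{eq:Sigma}
\Sigma_1\le\min\{1,mb\}\,\Sigma_2\le1.04\,\kappa\min\{1,\beta\}\,\Sigma_2 .
\end{equation}

Now let $Q$ have $k$ edges. Take a configuration in the event of Lemma \ref{lem:clear} and make the cells of $Q\times\{i\}$ open. They then form an island of $\eta$, and $(f,i)$ is pivotal. This map is injective and multiplies probabilities by at least $a^k$. A pivotal cell in an island determines the triple $(Q,f,i)$, so summing over triples gives
\[
\E N^*\ge\tfrac35\,m\,a^k\,\Sigma_k .
\]
Combine this with \eqref{eq:N} and \eqref{eq:Sigma}, and note that
\[
\frac{3a}{5b}\ge\lambda_1,\qquad\frac{3a^2}{5b\cdot1.04\,\kappa\min\{1,\beta\}}\ge\lambda_2 .\qedhere
\]
\end{proof}

\subsection{Reduction to independent thinning}
We can now prove Proposition \ref{pro:main}. By \eqref{eq:tau},
\[
s_1\lambda_1\ge\frac{0.224}{21}\,\frac{u^2h}{\kappa^7},\qquad s_2\lambda_2\ge\frac{h^2}{8820\,\kappa^{13}\min\{1,\beta\}}.
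\]
In both cases $s_k\lambda_k\ge1.06\,\delta_k\ge\delta_k/(1-\delta_k)$. Along the segment $(s,q)=(rs_k,(1-r)\delta_k)$, $r\in[0,1]$, Lemmas \ref{lem:russo} and \ref{lem:fraction} give
\[
\frac{dF}{dr}=-\frac{s_k\,\E N^*}{1-ks}+\frac{\delta_k\,\E N}{1-q}\le\Bigl(-s_k\lambda_k+\frac{\delta_k}{1-\delta_k}\Bigr)\E N\le0 .
\]
Together with Lemma \ref{lem:coupling}, this yields
\[
\P_{\beta,u,\theta}\bigl(C_B(v)\cap Z\ne\emptyset\bigr)\le F(s_k,0)\le F(0,\delta_k).
\]
In $F(0,\delta_k)$ the cells of $\xi$ are kept independently with probability $1-\delta_k$. If links are erased instead, then given $X$ the cells again survive independently, and a cell with $n\ge1$ links survives with probability $1-\delta_k^n\ge1-\delta_k$. Hence
\[
F(0,\delta_k)\le\P^{\delta_k}_{\beta,u,\theta}\bigl(C(v)\cap Z\ne\emptyset\bigr),
\]
and the proposition follows.\qed

\section{Proof of Theorem \ref{thm:trees}}\label{sec:trees}
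On a tree, an edge with one link followed by an edge with two links can turn a loop back. This mechanism is taken from \cite{KLM25}. There it is enforced by keeping certain time intervals free of other links, which becomes unlikely at vertices of large degree. We show that it operates with probability bounded below whatever the other links are.

\begin{lem}\label{lem:block}
Let $\{x,y\}$ be an edge of a finite tree, and fix any finite configuration of links with distinct times on the other edges. Let $t_0,t_1,t_2,t_3$ be independent and uniform in $[0,\beta)$. Place links on $\{x,y\}$ at times $t_1$ and $t_2$, each independently a cross with probability $u$. Then $(x,t_0)$ and $(y,t_3)$ lie on different loops with probability at least $1/64$.
\end{lem}
\begin{proof}
Call the loops before the two links are placed \emph{old}. No old loop visits both $x$ and $y$. Normalise the time circle to have measure one.

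Suppose that every old loop occupies measure at most $7/8$ of the circle at $x$. With probability at least $1/64$, neither $(x,t_1)$ nor $(x,t_2)$ lies on the old loop through $(x,t_0)$. That loop is then unchanged and does not visit $y$. The same argument applies at $y$.

We may thus assume that old loops $\Gamma_x$ and $\Gamma_y$ occupy more than $7/8$ of the circles at $x$ and $y$, respectively. The set
\[
J=\{t:(x,t)\in\Gamma_x,\ (y,t)\in\Gamma_y\}
\]
has measure at least $3/4$. Orient both loops, and split $J$ into $J_+$ and $J_-$ according to whether their vertical directions at $(x,t)$ and $(y,t)$ agree. Consider the event that $t_0,t_1,t_2$ lie in the same part of $J$ and that the two links have the same type. Its probability is
\[
\bigl(|J_+|^3+|J_-|^3\bigr)\bigl(u^2+(1-u)^2\bigr)\ge\frac14\Bigl(\frac34\Bigr)^3\cdot\frac12=\frac{27}{512}.
\]
Condition on this event, on the common type, on $t_3$, and on the unordered set $\{t_0,t_1,t_2\}$. Then $t_0$ is uniform in this set.

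After reversing $\Gamma_y$ if necessary, the directions at all three times agree if the links are crosses, and are opposite if they are double bars. A trajectory that follows one of $\Gamma_x,\Gamma_y$ in its orientation and meets a new link therefore continues along the other in its orientation.

Label the three times $r_1,r_2,r_3$ in the cyclic order in which $\Gamma_x$ visits them at $x$, with indices modulo three. Suppose that $t_0=r_j$. The new loop through $(x,t_0)$ follows $\Gamma_x$ to $(x,r_{j+1})$, then $\Gamma_y$ from $(y,r_{j+1})$ to $(y,r_{j+2})$, and then $\Gamma_x$ back to $(x,r_j)$.

If $(y,t_3)\notin\Gamma_y$, this loop avoids $(y,t_3)$ for every $j$. Otherwise, choose $j$ so that $(y,r_{j+1})$ is the first of the three points that $\Gamma_y$ meets after $(y,t_3)$. For this $j$, the arc from $(y,r_{j+1})$ to $(y,r_{j+2})$ avoids $(y,t_3)$. So the two points lie on different loops with probability at least $\frac13\cdot\frac{27}{512}>\frac1{64}$.
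\end{proof}

Put $p=1-e^{-\beta}$ and $\rho=p-p^2(1-p)^3/384$. Fix a root $v$, and write $|z|$ for the distance from $v$ to $z$.

\begin{lem}\label{lem:path}
On any finite tree, the loop through $(v,0)$ visits the vertex $z$ at some time with probability at most $\rho^{|z|-2}$.
\end{lem}
\begin{proof}
Starting from $v$, divide the path to $z$ into $\lfloor|z|/3\rfloor$ triples of consecutive edges and a remainder. Let $(e,f,e')$ be a triple, where $f=\{x,y\}$ and $x$ is closer to $v$. Let $S$ be the component containing $f$ after $e$ and $e'$ are deleted. Call the triple \emph{blocking} in either of these cases:
\begin{itemize}
\item one of its edges has no link;
\item $e$ has exactly one link, at time $t_0$; $f$ has exactly two links; $e'$ has exactly one link, at time $t_3$; and $(x,t_0)$ and $(y,t_3)$ lie on different loops of the configuration restricted to $S$.
\end{itemize}
The loop from $(v,0)$ does not pass a blocking triple. Indeed, in the second case it can enter $S$ from the side of $v$ only at $(x,t_0)$. It then follows the restricted loop through that point, which avoids $(y,t_3)$, and leaves through the link by which it entered.

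The blocking events of different triples depend on disjoint sets of edges, so they are independent. By Lemma \ref{lem:block} and $\beta\ge p$, a triple fails to block with probability at most
\[
p^3-\frac1{64}\,(\beta e^{-\beta})^2\,\frac{\beta^2e^{-\beta}}2\le p^3\Bigl(1-\frac{p(1-p)^3}{128}\Bigr)\le\rho^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
A cutset is a set of vertices meeting every infinite self-avoiding path from $v$. Lyons \cite{Lyons} proved that $1/p_c$ is the branching number of the tree. In particular, if $\rho<p_c$, then
\[
\inf_{\Pi\text{ cutset}}\ \sum_{z\in\Pi}\rho^{|z|}=0 .
\]
Given a cutset $\Pi$, let $T_\Pi$ be the subtree of vertices with no strict ancestor in $\Pi$. It is finite by K\"onig's lemma. If $L(v)$ is infinite, the loop through $(v,0)$ visits $\Pi$. Until its first visit it agrees with the loop of the configuration restricted to $T_\Pi$. Lemma \ref{lem:path} gives
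\[
\P_{\beta,u}(|L(v)|=\infty)\le\rho^{-2}\sum_{z\in\Pi}\rho^{|z|}.
\]
So $L(v)$ is almost surely finite whenever $\rho<p_c$.

This holds if $\beta<\bper$. Let $\beta=\bper+\epsilon$ with $0\le\epsilon\le p_c^2(1-p_c)^2/400$. Then $\epsilon\le1/6400$, and
\[
p-p_c\le\epsilon(1-p_c)\le\frac{p_c^2(1-p_c)^3}{400}<\frac{p_c^2(1-p_c)^3e^{-3\epsilon}}{384}\le\frac{p^2(1-p)^3}{384}.
\]
Hence $\rho<p_c$ in this case too.
\end{proof}

\section{Generalisations}\label{sec:gen}

\subsection{Sequences of finite graphs}
Let $G_n=(V_n,E_n)$ be finite graphs with degrees at most $\Delta$ and $|V_n|\to\infty$, and let $v_n\in V_n$. Define $\beta_c(u)$ as the infimum of those $\beta$ for which $|L(v_n)|/|V_n|$ does not tend to zero in probability. Define $\bper$ in the same way from $|C(v_n)|$ under $\pi_{1-e^{-\beta}}$.

\begin{cor}
If $\bper<\infty$, then \eqref{eq:main} holds for the sequence $(G_n)$ and every $u\in[0,1]$.
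\end{cor}
\begin{proof}
Let $\delta=\max\{\delta_1,\delta_2\}$. Summing Proposition \ref{pro:main} over singletons $Z$ gives
\[
\E_{\beta,u}|L(v_n)|\le1+\Delta+\E|C(v_n)|,
\]
where the last expectation is under $\pi_{1-e^{-\beta(1-\delta)}}$. The right side is $o(|V_n|)$ if $\beta(1-\delta)<\bper$. Counting paths gives $\bper\ge1/\Delta$, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

In particular, the result for expanders in \cite[Section 4.1]{Muh} extends to $u=0$.

\subsection{Loop weights}
Proposition \ref{pro:main} holds for every $\theta>0$. It includes $u=0$, $\theta=2$, which on bipartite graphs represents the spin-$\frac12$ Heisenberg antiferromagnet \cite{AN94}. It compares connection probabilities only, whereas \cite[Theorem 1.1]{BKK} gives a stochastic domination when $u>0$. For $\theta$ near one, it separates loops from clusters. Below, $C(v)$ is the cluster formed by the edges carrying a link, and $B_R$ is the ball of radius $R$ around $v$ in $G$.

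\begin{cor}
Let $G$ be as in Theorem \ref{thm:main}. There are $\epsilon>0$ and a nonempty open interval $I$ with the following property. Let $\beta\in I$, $|\theta-1|<\epsilon$ and $u\in[0,1]$, and let $\P_n$ be the measure $\P_{\beta,u,\theta}$ on finite subgraphs $G_n$ increasing to $G$. Then
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\P_n(C(v)\not\subseteq B_R)>0,\qquad
\lim_{R\to\infty}\limsup_{n\to\infty}\P_n(L(v)\not\subseteq B_R)=0 .
\]
\end{cor}
\begin{proof}
By (W), given the links on all other edges, an edge has a link with probability at least $1-e^{-\beta/\kappa}$. Now erase links with probability $\delta_2$, and condition also on the erased links. The same bound on the weight shows that the edge keeps a link with probability at most $1-e^{-\kappa\beta(1-\delta_2)}$. Revealing the edges one at a time turns both bounds into stochastic comparisons with Bernoulli percolation.

By Lemma \ref{lem:incl} and Proposition \ref{pro:main}, it therefore suffices that
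\[
\kappa\beta(1-\delta_2)<\bper<\beta/\kappa .
\]
This holds for $\kappa=1$ and $\beta$ slightly above $\bper$. It persists nearby, since $\delta_2$ is continuous in $(\beta,\kappa)$ and does not depend on $u$.
\end{proof}

For fixed $u>0$, a similar deduction can be made from \cite{BKK}.

\subsection{Remaining cases}
We do not obtain a strict inequality of thresholds for $\theta$ far from one. There, thinning the links is not comparable in an evident way to decreasing $\beta$. We also do not know whether $\beta_c(u)>\bper$ on every locally finite graph with $0<p_c<1$.

For trees, Theorem \ref{thm:trees} reduces the problem of \cite{KLM25} to the question whether $p_c=0$ implies $\beta_c(u)=0$. This is known for Galton--Watson trees and $u=1$ \cite{KLM26}.

\end{document}
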